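# Square-integrable representations of solvable Lie groups: connected stabilizers and Kronecker foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected, simply connected solvable Lie group. We prove that a normal factor representation of $G$ is square-integrable if and only if its coadjoint quasi-orbit is open and the coadjoint stabilizers are connected. This removes Pukánszky's torus bundle from the criteria of Rosenberg and Beltiţă–Beltiţă. We count the open quasi-orbits and identify the corresponding ideals of $C^*(G)$ as stabilized $C^*$-algebras of Kronecker foliations. We also show that if the nilradical of a connected solvable Lie group has codimension at most two, then every factor representation that is square-integrable modulo the centre is of type I. This answers a question of Beltiţă and Beltiţă.

## 1. Introduction

Unless stated otherwise, $G\neq\{1\}$ is a connected, simply connected solvable Lie group. We write $Z$ for its centre, $\mathfrak n$ for the nilradical of $\mathfrak g$, and
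$$D=[G,G],\qquad V=G/D.$$
Stabilizers are written $G(\xi)$, $\mathfrak g(\xi)$, and so on. The index $\operatorname{ind}\mathfrak g$ is the least codimension of a coadjoint orbit. The *quasi-orbit* of $\xi$ is $\{\eta:\overline{G\eta}=\overline{G\xi}\}$.

A factor representation is *square-integrable* if it has a nonzero coefficient in $L^2(G)$. It is *square-integrable modulo the centre* if it has a nonzero coefficient whose modulus is in $L^2(G/Z)$. Such representations are normal. Pukánszky parametrized the quasi-equivalence classes of normal representations by the $G$-orbit closures in certain torus bundles $\mathfrak B(\mathcal O)$ over the quasi-orbits $\mathcal O\subset\mathfrak g^*$.

### Previous results

Rosenberg [Ro, Thm. 3.4] characterized square-integrability by the openness of an orbit of an auxiliary group and the density of $G$-orbits in a torus bundle. Beltiţă and Beltiţă made this intrinsic [BB1, Thm. 3.1]:

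> A normal representation with quasi-orbit $\mathcal O$ is square-integrable if and only if $Z$ is trivial, $\mathcal O$ is open, and every $G$-orbit in $\mathfrak B(\mathcal O)$ is dense.

The same density condition appears in their later characterization of the groups whose regular representation is a factor representation [BB2, Thm. 3.5].

More is known when $\mathcal O$ is a single orbit. The type I square-integrable classes correspond to the simply connected open orbits, whose number is even, and each open orbit gives an open torus in $\operatorname{Prim}(G)$ [BB1, Cor. 5.6, Prop. 2.6, Thm. 5.7].

All square-integrable representations are of type I when $\dim\mathfrak g/\mathfrak n=1$, and there are counterexamples in each codimension at least $3$. Codimension $2$ is left open in [BB1, §7].

Poguntke [Po1, Po2] described simple subquotients, and certain other subquotients, of $C^*$-algebras of connected Lie groups in terms of noncommutative tori.

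### New results

Let $\mathbf H$ be the Zariski closure of $\operatorname{Ad}G$ in $GL(\mathfrak g_{\mathbb C})$. Let $H$ be the identity component of $\mathbf H(\mathbb R)$, and let $T$ be a maximal compact subgroup of $H$. Thus $T$ is a torus of automorphisms of $G$, unique up to conjugacy. For $\xi\in\mathfrak g^*$ put
$$T_\xi=T/\{t\in T:t\xi\in D\xi\},$$
and let $W_\xi\subset\operatorname{Lie}T_\xi$ be the image of $\{\tau\in\mathfrak t:\tau\xi\in\mathfrak g\xi\}$.

**Theorem A.** *Let $\pi$ be a normal representation of $G$ with quasi-orbit $\mathcal O$, and let $\xi\in\mathcal O$. The following are equivalent.*

1. *$\pi$ is square-integrable.*
2. *$\mathcal O$ is open and $G(\xi)$ is connected.*
3. *$\mathfrak g\xi+\mathfrak t\xi=\mathfrak g^*$, and $\exp:W_\xi\to T_\xi$ is injective with dense image.*

*The square-integrable classes correspond bijectively to the open quasi-orbits that consist of simply connected coadjoint orbits.*

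Condition 3 involves only linear algebra at one point and the position of a subspace relative to a lattice.

Write $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, and let $\mathcal K$ be the algebra of compact operators on $\ell^2$.

**Theorem B.** *Suppose that $G$ has an open quasi-orbit. Up to scalars there are finitely many irreducible $G$-semi-invariant polynomials on $\mathfrak g^*_{\mathbb C}$, say $r$ real ones and $n$ pairs of nonreal conjugate ones. There is a subspace $W\subset\mathbb R^n$, of codimension $\operatorname{ind}\mathfrak g$ and with dense image in $\mathbb T^n$, with the following properties. Put $\Gamma=W\cap2\pi\mathbb Z^n$.*

* **(a)** *There are exactly $2^r$ open quasi-orbits, and their union $U$ is Zariski open.*
* **(b)** *For every $\xi\in U$ we have $(T_\xi,W_\xi)\cong(\mathbb T^n,W)$ and $G(\xi)/G(\xi)_0\cong\Gamma$.*
* **(c)** *The primitive ideals attached to an open quasi-orbit form an open subset of $\operatorname{Prim}(G)$ homeomorphic to the torus $\widehat\Gamma$. The corresponding ideal of $C^*(G)$ is isomorphic to*
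$$\mathcal K\otimes\big(C(\mathbb T^n)\rtimes W\big),$$
*where $W$ acts by translations.*
* **(d)** *If $\Gamma\ne0$, there is no square-integrable representation. If $\Gamma=0$, there are exactly $2^r$ square-integrable classes, and the regular representation is quasi-equivalent to their sum. They are of type I exactly when $n=0$.*
* **(e)** *$\dim\mathfrak g/\mathfrak n\ge r+n+\dim W$.*

*Every triple $(r,n,W)$ with $r+n\geq1$ and $W$ of dense image in $\mathbb T^n$ occurs, with equality in (e).*

**Corollary.** *The regular representation of $G$ is a factor representation if and only if $G$ has a dense, simply connected coadjoint orbit.*

**Theorem C.** *Consider any connected solvable Lie group with $\dim\mathfrak g/\mathfrak n\le2$. Every open coadjoint quasi-orbit is an orbit. Every factor representation that is square-integrable modulo the centre is of type I.*

The bound $2$ is sharp, by Rosenberg's seven-dimensional group [BB1, Ex. 7.2].

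In Section 5 we also obtain an algebraic criterion for square-integrability modulo the centre (Theorem D). It covers all connected solvable Lie groups.

The reduction to twisted group algebras in Section 5 follows the method of Green [Gr1] and Poguntke [Po1]. The use of semi-invariants is borrowed from the theory of prehomogeneous vector spaces [SK]. The two new ingredients are a dilation argument, which shows that the Mackey obstruction vanishes over every open quasi-orbit (Lemma 4), and the inequality in Lemma 3.

## 2. Results used

We use the following standard facts.

* $H$ acts trivially on $\mathfrak g/\mathfrak d$ and on $\mathfrak z$. Also $[H,H]=\operatorname{Ad}D$, and $H/T$ is contractible.
* In $\mathfrak g^*$ and $\mathfrak d^*$, the $H$-orbits are locally closed semialgebraic submanifolds, and the stabilizers in $H$ have finitely many components.
* $D$ acts unipotently, so its orbits are closed and its stabilizers are connected.

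Put $G^+=G\rtimes T$. This group acts on $\mathfrak g^*$ and $\mathfrak d^*$ through $H$, and $G^+/D=V\times T$ is abelian.

The subgroup $ZD=\operatorname{Ad}^{-1}(\operatorname{Ad}D)$ is closed, and $Z\cap D=\exp(\mathfrak z\cap\mathfrak d)$. Moreover $Z$ is central in $G^+$. Indeed, for $z\in Z$ the map $t\mapsto t(z)z^{-1}$ is a homomorphism from $T$ to the vector group $Z\cap D$, so it is trivial.

We quote six further results.

**(F1)** The Kirillov map $\nu\mapsto\pi_\nu$ induces an equivariant homeomorphism $\mathfrak d^*/D\to\widehat D$ [Br]. If $C\subset D$ is connected and central, the spectral measure class of $\operatorname{Ind}_C^D e^{i\nu\circ\log}$ is the image of the Lebesgue class on $\nu+\mathfrak c^\perp$ [CGG].

**(F2)** Taking kernels is a bijection from the normal classes onto $\operatorname{Prim}(G)$ [Pu2]. If a normal representation $\pi$ has quasi-orbit $\mathcal O\ni\xi$ and $\nu=\xi|_{\mathfrak d}$, then the support of $\pi|_D$ is $\overline{G\nu}/D$. See [Pu1, III.3], or the proof of [BB1, Thm. 5.7].

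**(F3)** For a connected amenable Lie group, the square-integrable factor representations are precisely the normal representations whose kernels are open points of the primitive ideal space [Gr2]. They are also precisely the factor representations quasi-contained in the regular representation [Ro, Prop. 2.3].

For $\zeta\in\widehat Z$, apply this to the group
$$G_\zeta=(G\times\mathbb T)/\{(z,\zeta(z)^{-1}):z\in Z\}.$$
The space $\operatorname{Prim}_\zeta(G)$ of primitive ideals with central character $\zeta$ is open and closed in $\operatorname{Prim}(G_\zeta)$, and $G_\zeta/\mathbb T=G/Z$. Hence a factor representation with central character $\zeta$ is square-integrable modulo $Z$ if and only if it is normal and its kernel is open in $\operatorname{Prim}_\zeta(G)$. In that case it is quasi-contained in $\operatorname{Ind}_Z^G\zeta$.

**(F4)** There is a continuous unitary representation $S$ of $G^+(\nu)$ on the space of $\pi_\nu$ such that
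$$S(a)\pi_\nu(d)S(a)^{-1}=\pi_\nu(ada^{-1})\quad(d\in D),$$
$$\pi_\nu(d)=e^{i\nu(\log d)}S(d)\quad(d\in D(\nu)).$$
This is the Auslander–Kostant construction from an invariant positive polarization [AK, Chs. II–III]. It applies because $G^+(\nu)$ acts on $D$ by automorphisms that fix $\nu$ and whose commutators are inner.

**(F5)** Let $\widetilde\Lambda$ be a central extension by $\mathbb T$ of a second countable locally compact abelian group $\Lambda$. Its twisted group algebra is the quotient of $C^*(\widetilde\Lambda)$ on which $\mathbb T$ acts by the identity character. The extension is determined by its commutator bicharacter [Kl].

Let $R\subset\Lambda$ be the radical of this bicharacter, and let $\widetilde R$ be its preimage. Taking central characters is a homeomorphism from the primitive ideal space of the twisted group algebra onto the set of characters of $\widetilde R$ that are the identity on $\mathbb T$ ([BK], [Gr1, Prop. 34]). That set is a principal homogeneous space for $\widehat R$.

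**(F6)** A homogeneous space of a connected solvable complex linear algebraic group is affine. A homogeneous space, defined over $\mathbb R$, of a unipotent real algebraic group has real points, and these form one orbit of the group of real points. These are results of Rosenlicht; see [Bo, 15.7 and 15.11].

## 3. Geometry of open quasi-orbits

In this section $E$ is an $H$-invariant affine subspace of $\mathfrak g^*$ or $\mathfrak d^*$, and $v\in E$. Since $Dv$ is closed and $\operatorname{Ad}D=[H,H]$, the space
$$X_v=Hv/D=H/\big(\operatorname{Ad}(D)H(v)\big)$$
is a connected abelian Lie group. There is a natural homomorphism $V\times T\to X_v$.

Let $T_v\subset X_v$ be the image of $T$, and let $L_v\subset\operatorname{Lie}X_v$ be the image of $\mathfrak g$. Put $W_v=L_v\cap\operatorname{Lie}T_v$. This agrees with the notation of the introduction.

**Lemma 1.** *The quotient $X_v/T_v$ is a vector group. If $G^+v$ is open in $E$, then $G^+v=Hv$. The following are equivalent.*

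* *(i) $\overline{Gv}$ has positive Lebesgue measure in $E$.*
* *(ii) $G^+v$ is open in $E$, and $V$ has dense image in $X_v$.*
* *(iii) The quasi-orbit of $v$ is open in $E$.*

*When they hold, the quasi-orbit is $Hv$.*

*Proof.* The group $H/(\operatorname{Ad}(D)T)$ is abelian and simply connected, so it is a vector group. The image of $H(v)$ in it is a closed subgroup with finitely many components, hence a subspace. This proves the first assertion.

If $G^+v$ is open, the image of $G^+$ is an open subgroup of the connected group $X_v$. Thus $G^+v=Hv$.

Assume (i). The semialgebraic set $Hv$ has closure of positive measure, so it has full dimension. It is therefore open, and its boundary is null. Let $C$ be the closure of the image of $V$ in $X_v$. Its preimage under the submersion $Hv\to X_v$ is $\overline{Gv}\cap Hv$, which has positive measure. So the closed subgroup $C$ has positive Haar measure, and $C=X_v$. The linear map $V\to X_v/T_v$ now has dense image, so it is onto. Hence $G^+v=Hv$, and (ii) holds.

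Assume (ii). Every $G$-orbit in $Hv$ is dense in $Hv$. Conversely, if $\overline{Gw}=\overline{Gv}$, then $Gw$ meets the open set $Hv$, so $w\in Hv$. The quasi-orbit is thus $Hv$, which proves (iii).

Finally, (iii) implies (i) because the quasi-orbit lies in $\overline{Gv}$. ∎

**Lemma 2.** *Suppose that $Hv$ is open in $E$. Up to scalars, the irreducible $G$-semi-invariant polynomials on $E_{\mathbb C}$ form a finite list*
$$p_1,\dots,p_r,\ q_1,\bar q_1,\dots,q_n,\bar q_n,$$
*with the $p_i$ real. The set $U\subset E$ on which none of them vanishes equals $\mathbf Hv\cap E$. It has $2^r$ components, and these are the open $H$-orbits in $E$.*

*The characters by which the $p_i$ and $q_j$ transform define a surjection*
$$\Phi:H\to Y:=\mathbb R_{>0}^r\times(\mathbb C^\times)^n.$$
*For each $w\in U$, it factors through $X_w$ and maps $T_w$ isomorphically onto $\mathbb T^n\subset Y$.*

*Proof.* The groups $G$ and $\mathbf H$ have the same semi-invariants. The orbit $\mathbf U=\mathbf Hv$ is Zariski open, and it is affine by (F6). Its complement is therefore a finite union of irreducible hypersurfaces. Each is stable under the connected group $\mathbf H$, so its equation is a semi-invariant. Conversely, a nonzero semi-invariant has no zero on $\mathbf U$. Complex conjugation permutes the hypersurfaces. This gives the list and the equality $U=\mathbf U\cap E$.

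Put $\mathbf F=(p,q,\bar q):\mathbf U\to(\mathbb C^\times)^{r+2n}$, and write $\mathbf F(hw)=\boldsymbol\Phi(h)\mathbf F(w)$. Let $\mathbf H_u$ be the unipotent radical of $\mathbf H$, and fix $w\in \mathbf U$.

A rational character $\chi$ of $\mathbf H$ that is trivial on $\mathbf H(w)$ defines an invertible regular function $hw\mapsto\chi(h)$ on $\mathbf U$. By unique factorization, this function is a constant times a unique Laurent monomial in the components of $\mathbf F$. So the components of $\boldsymbol\Phi$ form a basis of the character group of the algebraic torus $\mathbf H/\mathbf H_u\mathbf H(w)$. It follows that $\boldsymbol\Phi$ is onto and that every fibre of $\mathbf F$ is one $\mathbf H_u$-orbit.

For real $a$, the fibre over $(a,b,\bar b)$ is defined over $\mathbb R$. By (F6), the map
$$F=(p,q):U\to(\mathbb R^\times)^r\times(\mathbb C^\times)^n$$
is onto, and its fibres are the orbits of the connected group $H_u=\mathbf H_u(\mathbb R)$. The complexification of $d\Phi$ is $d\boldsymbol\Phi$, so $\Phi(H)=Y$. Thus the $H$-orbits in $U$ are the preimages of the $2^r$ components of the target. Every open orbit meets the dense set $U$, so it is one of these.

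For $w\in U$, the kernel of $X_w\to Y$ is the image of $H_u$, namely $H_u/(\operatorname{Ad}(D)H_u(w))$. This group is connected, abelian and simply connected, hence a vector group. Therefore $X_w\to Y$ induces an isomorphism of fundamental groups, and so an isomorphism of maximal compact subgroups. By Lemma 1, the maximal compact subgroup of $X_w$ is $T_w$. ∎

**Lemma 3.** *Suppose that $G^+v$ is open in $E$, and let $r,n$ be as in Lemma 2.*

* *(a) If $L_v=L'\oplus W_v$, then $X_v\cong L'\times T_v$, and the image of $V$ is $L'\times\exp W_v$. In particular, $Gv$ has codimension $n-\dim W_v$ in $E$. The quasi-orbit of $v$ is open exactly when $\exp W_v$ is dense in $T_v$.*
* *(b) $\dim\mathfrak g/\mathfrak n\ge r+n+\dim W_v$.*
* *(c) If the quasi-orbit is open and $\dim\mathfrak g/\mathfrak n\le2$, then $n\le1$ and $Gv=Hv$.*

*Proof.* (a) The map $V\times T\to X_v$ is onto, so $L_v+\operatorname{Lie}T_v=\operatorname{Lie}X_v$. Hence $L'$ maps isomorphically onto the vector group $X_v/T_v$. This gives the splitting. The remaining assertions follow from Lemmas 1 and 2.

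(b) The ideal $\mathfrak n$ acts nilpotently, so the weights of the semi-invariants vanish on it. Thus $d\Phi(L_v)$ is a quotient of $\mathfrak g/\mathfrak n$. By (a) and Lemma 2, $d\Phi(L_v)$ projects onto $\operatorname{Lie}(Y/\mathbb T^n)=\mathbb R^{r+n}$. The kernel of this projection contains $d\Phi(W_v)\cong W_v$.

(c) If $n\ge1$, density forces $\dim W_v\ge1$, and (b) then gives $n=\dim W_v=1$. So in all cases $n=\dim W_v\le1$. Now apply (a). ∎

## 4. Vanishing of the Mackey obstruction

Let $\nu\in\mathfrak d^*$, and put
$$B=G^+(\nu)/D(\nu).$$
We identify $B$ with the kernel of $V\times T\to X_\nu$. Let $\operatorname{pr}:B\to T$ be the projection. Its kernel is $B\cap V=G(\nu)D/D$.

The function $\nu\circ\log:D(\nu)\to\mathbb R$ is a homomorphism, and it is invariant under conjugation by $G^+(\nu)$. For $a,b\in G^+(\nu)$, the commutator $[a,b]=aba^{-1}b^{-1}$ lies in $D(\nu)$. Set
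$$\beta(a,b)=\nu(\log[a,b]).$$
By conjugation invariance, $\beta(a,b)=0$ when $b\in D(\nu)$. The identity $[a,bc]=[a,b]\cdot b[a,c]b^{-1}$ then shows that $\beta$ descends to a continuous alternating bihomomorphism $B\times B\to\mathbb R$.

**Lemma 4.** *If $G^+\nu$ is open in $\mathfrak d^*$, then $\beta=0$.*

*Proof.* Choose $s>1$ close enough to $1$ that $s\nu=h\nu$ for some $h\in G^+$. Since $\nu$ and $s\nu$ have the same stabilizer, $h$ normalizes $G^+(\nu)$. Conjugation by $h$ is trivial on $B$, because $B$ is a subgroup of the abelian group $G^+/D$. Consequently
$$s\beta(a,b)=(h\nu)(\log[a,b])=\beta(h^{-1}ah,h^{-1}bh)=\beta(a,b).$$
Since $s\ne1$, we get $\beta=0$. ∎

**Lemma 5.** *Let $\xi\in\mathfrak g^*$ and $\nu=\xi|_{\mathfrak d}$.*

* *(a) If $\mathfrak g(\nu)\subset\mathfrak d$, then $D(\nu)\xi=\xi+\mathfrak d^\perp$. The orbits of $\xi$ under $D$, $G$, $G^+$ and $H$ are then the full preimages of those of $\nu$, and $X_\xi=X_\nu$. Moreover $B\cap V$ is discrete and isomorphic to $G(\xi)/G(\xi)_0$.*
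* *(b) The orbit $G^+\xi$ is open in $\mathfrak g^*$ if and only if $G^+\nu$ is open in $\mathfrak d^*$ and $\mathfrak g(\nu)\subset\mathfrak d$.*

*Proof.* (a) We have $\mathfrak g(\xi)\subset\mathfrak g(\nu)=\mathfrak d(\nu)$. With respect to the form $\xi([\cdot,\cdot])$, the orthogonal of $\mathfrak d$ is $\mathfrak g(\nu)$. The orthogonal of $\mathfrak d(\nu)$ is therefore $\mathfrak d+\mathfrak g(\xi)=\mathfrak d$. This says that $\mathfrak d(\nu)\xi=\mathfrak d^\perp$.

The group $H$ fixes $\mathfrak d^\perp$ pointwise. Hence $d\mapsto d\xi-\xi$ is a homomorphism $D(\nu)\to\mathfrak d^\perp$. Its differential is onto, so it is onto. The assertions about orbits follow, and so does the equality $G(\nu)=D(\nu)G(\xi)$. Thus $B\cap V\cong G(\xi)/D(\xi)$. Finally, $D(\xi)$ is connected with Lie algebra $\mathfrak g(\xi)$, so it equals $G(\xi)_0$.

(b) Sufficiency follows from (a). Suppose that $G^+\xi$ is open. Then $G^+\nu$ is open. Differentiating the identity $\beta=0$ of Lemma 4 gives $\nu([x,y])=0$ for all $x,y\in\mathfrak g^+(\nu)$.

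Every $\sigma\in\mathfrak d^\perp$ has the form $x\xi$ with $x\in\mathfrak g^+$. Restricting to $\mathfrak d$ shows that $x\in\mathfrak g^+(\nu)$. For $y\in\mathfrak g(\nu)$ we obtain $\sigma(y)=-\nu([x,y])=0$. Hence $y\in\mathfrak d$. ∎

## 5. Square-integrability modulo the centre

Define an alternating bicharacter on $\widehat T\times B$ by
$$c\big((m,b),(m',b')\big)=e^{i\beta(b,b')}\,m(\operatorname{pr}b')\,\overline{m'(\operatorname{pr}b)}.$$
Its radical is
$$R_\nu=\{(m,b)\in\widehat T\times(B\cap V):\ m(\operatorname{pr}b')\,e^{i\beta(b,b')}=1\text{ for all }b'\in B\}.$$
Since $Z$ is central in $G^+$, the group $\overline Z=\{1\}\times ZD/D$ is a closed subgroup of $R_\nu$.

Suppose that $G^+\nu$ is open in an $H$-invariant affine subspace $E\subset\mathfrak d^*$. By (F1), $X=X_\nu$ is an invariant open subset of the closed set $E/D\subset\widehat D$. Let $J_X$ be the corresponding subquotient of $C^*(D)$.

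Write $C^*(G)$ as Green's twisted crossed product $C^*(D)\rtimes(G,D)$. Then
$$A_X=J_X\rtimes(G,D)$$
is an ideal in the quotient of $C^*(G)$ defined by $E/D$ [Gr1, Props. 1 and 12]. The kernel of a factor representation $\pi$ belongs to $\operatorname{Prim}A_X$ exactly when the support of $\pi|_D$ lies in $E/D$ and meets $X$.

**Proposition 6.** *The algebra $A_X$ is Morita equivalent to the twisted group algebra of $\widehat T\times B$ with commutator $c$. Hence $\operatorname{Prim}A_X$ is a principal homogeneous space for $\widehat{R_\nu}$. Two of its points have the same central character on $Z$ exactly when they differ by an element of $(R_\nu/\overline Z)^\wedge$.*

*If $\beta=0$, then $A_X$ is Morita equivalent to $C_0(X)\rtimes V$.*

*Proof.* By the imprimitivity theorem, induction from $G$ to $G^+$ is a Morita equivalence between $C^*(G)$ and $C(T)\rtimes G^+$, where $T=G^+/G$. The restriction of $\operatorname{Ind}_G^{G^+}\pi$ to $D$ is the direct integral of the $T$-conjugates of $\pi|_D$. Since $E$ and $X$ are $T$-invariant, $A_X$ corresponds to
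$$(C(T)\otimes J_X)\rtimes(G^+,D).$$

Put $M=G^+(\nu)D$. The primitive ideal space $T\times X$ of $C(T)\otimes J_X$ maps continuously and equivariantly onto $X=G^+/M$. In this situation, [Gr1, Thm. 17] says that induction from $M$ is a Morita equivalence with the twisted crossed product of the fibre over the base point. That crossed product is
$$(C(T)\otimes\mathcal K(\mathcal H_\nu))\rtimes(M,D),\tag{1}$$
where $\mathcal H_\nu$ is the space of $\pi_\nu$.

A representation of (1) is a covariant pair $(\varphi,u)$ for $(C(T),M)$ in which $u|_D$ is a multiple of $\pi_\nu$. Write $u|_D=\pi_\nu\otimes1$. Schur's lemma and (F4) give
$$\varphi=1\otimes\varphi',\qquad u(a)=S(a)\otimes\rho(a)\quad(a\in G^+(\nu)).$$
Here $(\varphi',\rho)$ is a covariant pair for $(C(T),G^+(\nu))$ with $\rho(d)=e^{i\nu(\log d)}$ on $D(\nu)$. Conversely, every such pair defines a representation of (1).

Regard $\mathbb T\times\widehat T$ as a translation-invariant group of unitaries in $C(T)$. The pairs $(\varphi',\rho)$ are then precisely the representations of
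$$\widetilde\Lambda=\big((\mathbb T\times\widehat T)\rtimes G^+(\nu)\big)\big/\{(e^{-i\nu(\log d)},1,d):d\in D(\nu)\}$$
in which $\mathbb T$ acts by the identity character. By the $C^*$-form of Mackey's tensor decomposition [Gr1, Thm. 18], the algebra (1) is the tensor product of $\mathcal K(\mathcal H_\nu)$ with the twisted group algebra of $\widetilde\Lambda$.

The group $\widetilde\Lambda$ is a central extension of $\widehat T\times B$ by $\mathbb T$. Its commutator is $c$, because
$$[\rho(a),\rho(b)]=e^{i\beta(a,b)},\qquad[\varphi'(m),\rho(b)]=m(\operatorname{pr}b).$$
Now (F5) describes $\operatorname{Prim}A_X$.

Both inductions preserve central characters on $Z$, since $Z$ is central in $G^+$. Also $S|_Z$ is scalar and does not depend on $\rho$. So two characters of $\widetilde{R_\nu}$ give the same central character on $Z$ exactly when their ratio is trivial on $\overline Z$.

If $\beta=0$, the twisted group algebra is
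$$C(T)\rtimes B=C_0((V\times T)/V)\rtimes B.$$
By [Ri], this is Morita equivalent to $C_0((V\times T)/B)\rtimes V=C_0(X)\rtimes V$. ∎

**Theorem D.** *Let $\pi$ be a normal representation of $G$ with quasi-orbit $\mathcal O\ni\xi$, and put $\nu=\xi|_{\mathfrak d}$. Then $\pi$ is square-integrable modulo the centre if and only if*
$$\mathfrak g\nu+\mathfrak t\nu=(\mathfrak z\cap\mathfrak d)^\perp\ \text{ in }\mathfrak d^*\qquad\text{and}\qquad R_\nu/\overline Z\ \text{ is compact}.$$
*In that case the quasi-orbit of $\nu$ is open in $E=\nu+(\mathfrak z\cap\mathfrak d)^\perp$.*

*Proof.* The affine space $E$ is $H$-invariant, and the first condition says that $G^+\nu$ is open in $E$. Let $\zeta$ be the central character of $\pi$. By (F2), $\zeta=e^{i\nu\circ\log}$ on $Z\cap D$.

Suppose that $\pi$ is square-integrable modulo $Z$. Then it is quasi-contained in $\operatorname{Ind}_Z^G\zeta$. Inducing in stages through the closed normal subgroup $ZD$ shows that the restriction of $\operatorname{Ind}_Z^G\zeta$ to $D$ is a multiple of $\operatorname{Ind}_{Z\cap D}^D\zeta$. By (F1) and (F2), $\overline{G\nu}$ has positive measure in $E$. Lemma 1 gives the first condition and the last assertion.

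Now assume the first condition. Every representation with central character $\zeta$ has its restriction to $D$ supported in $E/D$. Therefore
$$\operatorname{Prim}A_X\cap\operatorname{Prim}_\zeta(G)$$
is an open neighbourhood of $\ker\pi$ in $\operatorname{Prim}_\zeta(G)$. By Proposition 6, it is homeomorphic to $(R_\nu/\overline Z)^\wedge$. So $\ker\pi$ is an open point exactly when this dual group is discrete, that is, when $R_\nu/\overline Z$ is compact. Apply (F3). ∎

Every connected solvable Lie group is a quotient $G/\Delta$ with $\Delta\subset Z$ discrete, and its centre is $Z/\Delta$. Square-integrability modulo the centre is therefore unchanged by lifting to $G$, and Theorem D applies. Square-integrability on $G/\Delta$ itself amounts to the additional requirement that $Z/\Delta$ be compact.

## 6. Proofs of Theorems A, B and C

We begin with two observations.

First, suppose that $G^+\nu$ is open in $\mathfrak d^*$. Lemma 4 gives
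$$R_\nu=(\operatorname{pr}B)^\perp\times(B\cap V).\tag{2}$$
The first factor is trivial exactly when $VB$ is dense in $V\times T$, that is, when $V$ has dense image in $X_\nu$.

Second, let $\mathcal O\ni\xi$ be an open quasi-orbit, and put $\nu=\xi|_{\mathfrak d}$. By Lemmas 1 and 5, $\mathcal O$ is the full preimage of the open orbit $G^+\nu$, and $V$ has dense image in $X=X_\xi=X_\nu$. Thus $A_X$ is an ideal of $C^*(G)$, and
$$R_\nu\cong G(\xi)/G(\xi)_0.\tag{3}$$
By (F2), a primitive ideal whose quasi-orbit contains $\xi'$ lies in $\operatorname{Prim}A_X$ exactly when the closure of $G(\xi'|_{\mathfrak d})$ meets $G^+\nu$. Since $G^+\nu$ is open and invariant, this is equivalent to $\xi'\in\mathcal O$. Hence
$$\operatorname{Prim}A_X=\{\text{primitive ideals attached to }\mathcal O\}.\tag{4}$$

### Proof of Theorem A

*1 ⇒ 2.* The centre is compact, hence trivial, since $G$ has no nontrivial compact subgroup. By Theorem D, $G^+\nu$ is open in $\mathfrak d^*$ and $R_\nu$ is compact. The group $\widehat T\times V$ has no nontrivial compact subgroup, so $R_\nu$ is trivial.

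By (2), $V$ has dense image in $X_\nu$ and $G(\nu)\subset D$. Lemma 5 shows that $G^+\xi$ is open, that $X_\xi=X_\nu$, and that $G(\xi)$ is connected. By Lemma 1, $\mathcal O$ is open.

*2 ⇒ 1.* The orbit $G^+\nu$ is open in $\mathfrak d^*$ and lies in $\nu+(\mathfrak z\cap\mathfrak d)^\perp$, so $Z\cap D$ is trivial. By (3), $R_\nu$ is trivial, so $Z\subset D$. Thus $Z$ is trivial, and Theorem D shows that $\pi$ is square-integrable.

*2 ⇔ 3.* Either condition implies that $G^+\xi$ is open, so assume this. By Lemma 5, the kernel of $V\to X_\xi$ is discrete and isomorphic to $G(\xi)/G(\xi)_0$. We may therefore identify $V$ with $L_\xi$. By Lemma 3(a), the map $V\to X_\xi$ becomes
$$\mathrm{id}\times\exp:L'\times W_\xi\longrightarrow L'\times T_\xi.\tag{5}$$
It is injective exactly when $G(\xi)$ is connected. It has dense image exactly when $\mathcal O$ is open.

Finally, $\pi_1(G\xi)=G(\xi)/G(\xi)_0$. If $\mathcal O$ is open and this group is trivial, then (3), (4) and Proposition 6 show that exactly one primitive ideal is attached to $\mathcal O$. By (F2), exactly one normal class is attached to it. This proves the bijection. ∎

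The same argument shows that if $\mathcal O$ is open and $\mathfrak B(\mathcal O)$ is a single orbit closure, then $G(\xi)$ is connected and $Z$ is trivial. So the hypothesis on the centre in [BB1, Thm. 3.1] is redundant, and the density condition there holds only when the fibres of the bundle are points.

### Proof of Theorem B

Apply Lemma 2 with $E=\mathfrak g^*$. For $\xi$ in the complex open orbit $\mathbf U$, the subspace
$$\operatorname{ad}\mathfrak g_{\mathbb C}+\mathfrak h_{\mathbb C}(\xi)\subset\mathfrak h_{\mathbb C}$$
contains $[\mathfrak h_{\mathbb C},\mathfrak h_{\mathbb C}]$. It is therefore $\mathbf H$-invariant, and hence independent of $\xi$. It follows that the condition $\mathfrak g\xi+\mathfrak t\xi=\mathfrak g^*$ and the space $\{\tau\in\mathfrak t:\tau\xi\in\mathfrak g\xi\}$ do not depend on $\xi\in U$. Let $W\subset\mathbb R^n$ be the image of this space under $d\Phi$.

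**Parts (a), (b) and (e).** By Lemma 2, $\Phi$ identifies $(T_\xi,W_\xi)$ with $(\mathbb T^n,W)$ for all $\xi\in U$. One component of $U$ is a quasi-orbit, so $G^+\xi$ is open for every $\xi\in U$ and $W$ has dense image. By Lemmas 1 and 3(a), every component of $U$ is a quasi-orbit. There are no other open quasi-orbits, because $U$ is dense.

Lemma 3 gives $\operatorname{ind}\mathfrak g=n-\dim W$ and part (e). The kernel of (5) is $\Gamma$, which completes (b).

**Part (c).** The statement about primitive ideals follows from (3), (4) and Proposition 6. By Lemma 4, Proposition 6 and (5), $A_X$ is Morita equivalent to
$$C_0(X)\rtimes V\cong\mathcal K(L^2(L'))\otimes\big(C(\mathbb T^n)\rtimes W\big).$$
Morita equivalent separable $C^*$-algebras are stably isomorphic [BGR]. It remains to show that $A_X$ is stable.

Since $0\notin U$, there is at least one irreducible semi-invariant $f$. The function $\phi=\log|f|$ descends to $X$ and satisfies $\phi(gx)=\phi(x)+\mu(g)$ for a homomorphism $\mu:G\to\mathbb R$. Since $\phi$ is not constant and the $G$-orbits are dense in $X$, we have $\mu\neq0$.

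Write $G=G_1\rtimes\mathbb R$ with $G_1=\ker\mu$. Then $A_X=A_1\rtimes\mathbb R$, where $A_1=J_X\rtimes(G_1,D)$. By the Dauns–Hofmann theorem, the $G_1$-invariant function $\phi$ gives a nondegenerate, translation-equivariant homomorphism from $C_0(\mathbb R)$ into the centre of the multiplier algebra of $A_1$. By [Ec], such a system is induced: $A_1\cong C_0(\mathbb R)\otimes A_2$ for some $C^*$-algebra $A_2$, with $\mathbb R$ acting by translation on the first factor. Hence $A_X\cong\mathcal K\otimes A_2$ is stable.

**Part (d).** The count follows from Theorem A and parts (a) and (b). Suppose that $\Gamma=0$. By [BB1, Cor. 5.6], the classes are of type I exactly when the open quasi-orbits are orbits. This means $W=\mathbb R^n$, which for $\Gamma=0$ is equivalent to $n=0$.

Let $\lambda$ be the regular representation. The $2^r$ classes give $2^r$ minimal central projections of $\lambda(G)''$. The connected group $\widehat V$ acts continuously on $\lambda(G)''$ by $\lambda(g)\mapsto\chi(g)\lambda(g)$, so it fixes each minimal central projection. Its fixed-point algebra is $\lambda(D)''$ [TT].

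The projections therefore lie in the $G$-invariant part of the centre of $\lambda(D)''$. By (F1), this algebra is $L^\infty(\mathfrak d^*)^G$. It has dimension $2^r$, because the image of $U$ is conull in $\mathfrak d^*$ and a dense subgroup of each of the groups $X$ acts ergodically on it. Our $2^r$ nonzero orthogonal projections must therefore sum to $1$.

**Realization.** Given $(r,n,W)$, let
$$G=(\mathbb R^r\times\mathbb C^n)\rtimes(\mathbb R^r\times\mathbb R^n\times W),$$
where $(s,u,w)$ acts diagonally with entries $e^{s_k}$ and $e^{u_j+iw_j}$. These groups are of the kind considered in [BB1, §7]. Here $\mathfrak d=\mathfrak n=\mathbb R^r\times\mathbb C^n$.

If all coordinates of $\nu\in\mathfrak d^*$ are nonzero, then $\mathfrak g(\nu)=\mathfrak d$ and $\overline{G\nu}$ has interior. By Lemmas 5(a) and 1, $G$ has open quasi-orbits.

A semi-invariant is $D$-invariant, so by Lemma 5(a) it is a polynomial on $\mathfrak d^*$. Since $W$ has dense image in $\mathbb T^n$, distinct monomials in the coordinates and their conjugates have distinct weights. So the irreducible semi-invariants are the coordinates and their conjugates. Thus $X=Y$, and the invariants are $(r,n,W)$. Equality in (e) is clear. ∎

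### Proof of the Corollary

If $\lambda$ is a factor representation, it is square-integrable. Theorems A and B then give $r=0$ and $\Gamma=0$, so the orbits in $U$ are dense and simply connected.

Conversely, by Lemma 1 a dense orbit lies in an open dense quasi-orbit, so $r=0$. If the orbit is simply connected, then $\Gamma=0$, and Theorem B(d) applies. ∎

### Proof of Theorem C

We may pass to the universal cover. The first assertion is Lemma 3(c) with $E=\mathfrak g^*$.

Let $\pi$ be square-integrable modulo the centre, and take $\nu$ and $E$ as in Theorem D. The quasi-orbit of $\nu$ is open in $E$. By Lemma 3(c), $G\nu=H\nu$, and $X=X_\nu$ has fundamental group $\mathbb Z^n$ with $n\le1$. Since $X=V/(B\cap V)$, we obtain
$$B\cap V\cong\mathbb R^a\times\mathbb Z^n$$
for some $a\geq0$.

Here $G$ itself is transitive on $X$. The proof of Proposition 6 therefore applies with $T$ replaced by the trivial group. It shows that $A_X$ is Morita equivalent to the twisted group algebra of $B\cap V$ with commutator $e^{i\beta}$.

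Write $\mathbb R^a=\Sigma\oplus\mathbb R^k$, where $\beta$ is nondegenerate on $\Sigma$ and $\mathbb R^k$ is the radical of $\beta|_{\mathbb R^a}$. If $n=1$, alter the generator of $\mathbb Z$ by an element of $\Sigma$ so that it becomes orthogonal to $\Sigma$. By (F5) and the Stone–von Neumann theorem, the twisted group algebra is Morita equivalent to $C_0(\mathbb R^k)\rtimes\mathbb Z^n$, with $\mathbb Z^n$ acting by translations.

Since $n\le1$, this action is either trivial, or free and proper. In both cases the crossed product is of type I, so $A_X$ is of type I. The factor representation $\pi$ restricts to a nonzero representation of $A_X$, which generates the same von Neumann algebra. Hence $\pi$ is of type I. ∎

## 7. An example with nonzero obstruction

The affine space in Theorem D need not be stable under dilations. The pairing $\beta$ can then be nonzero, and it can decide square-integrability.

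Let $N$ be the Heisenberg group with $[e_1,e_2]=e_3$. Consider the following variant of Dixmier's group:
$$G=\mathbb C^2\rtimes(\mathbb R^2\times N),$$
where $(s,\exp\sum_jx_je_j)$ acts by $\operatorname{diag}(e^{s_1+ix_1},e^{s_2+ix_2})$. Then $\mathfrak d=\mathbb C^2\oplus\mathbb Re_3$ and $Z=\exp\mathbb Re_3$. We may take for $T$ the diagonal rotations of $\mathbb C^2$.

Choose $\nu$ with both complex coordinates nonzero, and put $\theta=\nu(e_3)$. The first condition of Theorem D holds, and $\overline Z$ is trivial. Direct computation gives
$$B\cong\mathbb R^2,\qquad\operatorname{pr}(x)=(e^{-ix_1},e^{-ix_2}),\qquad\beta(x,x')=\theta(x_1x_2'-x_2x_1').$$
Hence
$$R_\nu\cong\{k\in\mathbb Z^2:2\pi\theta k\in\mathbb Z^2\}.$$
The associated normal representations are square-integrable modulo the centre exactly when $2\pi\theta$ is irrational. By Lemma 5(a), however, $G(\xi)/G(\xi)_0\cong\mathbb Z^2$ for every $\theta$ and every extension $\xi$ of $\nu$.

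In the irrational case the representation descends to a square-integrable representation of $G/\exp((2\pi/\theta)\mathbb Ze_3)$, whose coadjoint stabilizers at these points still have infinitely many components. So simple connectedness of the group cannot be dropped from Theorem A.
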